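\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exl}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Discrete submetries of Alexandrov spaces]{Discrete submetries of Alexandrov spaces as orbifold coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the submetries with discrete fibers between Alexandrov spaces. They are the metric completions of those orbifold coverings of a canonical open dense subset of the target which satisfy an angle condition in codimension two. This extends Lange's metric description of Riemannian orbifold coverings and answers a question of Kapovitch and Lytchak. In particular, two-fold coverings branched along extremal subsets preserve lower curvature bounds in every dimension.
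\end{abstract}

\maketitle

\section{Introduction}

A map $p$ between metric spaces is a \emph{submetry} if it sends each closed ball $B_r(x)$ onto $B_r(p(x))$. The notion goes back to Berestovskii \cite{Be}. Lytchak proposed to regard the \emph{discrete} submetries, those with discrete fibers, as a metric version of branched coverings \cite{Ly}, and Lange made this precise for orbifolds \cite[Thm.~1.2]{La}: a map from a complete Riemannian orbifold to a metric space is a discrete submetry exactly if it is a covering of Riemannian orbifolds in Thurston's sense. He also gave a variant for incomplete orbifolds, and he noted that the conclusion fails if the domain is only an Alexandrov space, since the flat cone of angle $4\pi/3$ wraps twice around the one of angle $2\pi/3$. Kapovitch and Lytchak then asked whether the discrete submetries from Alexandrov spaces onto a given Alexandrov space admit a description similar to Lange's \cite[Sec.~1.3]{KL}. We give such a description.

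Alexandrov spaces are understood to be complete, finite-dimensional length spaces with a lower curvature bound. Let $Y$ be one, of dimension $n\geq 2$. Let $E\subset Y$ be the union of all extremal subsets of dimension at most $n-2$, in the sense of Perelman and Petrunin \cite{PP}. The open dense set $Y^\circ=Y\setminus E$ is a topological manifold, possibly with boundary. We view it as a topological orbifold by declaring its boundary to be a mirror.

We call $y\in E$ an \emph{edge point} if its tangent cone splits as $\R^{n-2}\times K$. Then $K$ is the cone over a circle or an interval, whose length we denote by $\theta(y)$. An edge point has arbitrarily small \emph{standard neighborhoods} $V$, for which $(V,V\cap E)$ is homeomorphic to $(\R^{n-2}\times K,\R^{n-2}\times\{o\})$.

\begin{dfn}\label{dfn:admissible}
An orbifold covering $X^\circ\to Y^\circ$ is \emph{admissible} if for every edge point $y$ with standard neighborhood $V$ each component $N$ of the preimage of $V\setminus E$ satisfies
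\[
\deg(N)\,\theta(y)\leq
\begin{cases}
2\pi & \text{if } \partial N=\emptyset,\\
\pi & \text{if } \partial N\neq\emptyset.
\end{cases}
\]
Here $\deg(N)$ is the number of sheets of $N$.
\end{dfn}

A connected orbifold covering of $Y^\circ$ becomes a length space if we measure paths by the lengths of their projections. The projection extends to a map from the metric completion to $Y$, which we call the \emph{completion} of the covering.

\begin{thm}\label{thm:main}
Let $Y$ be an Alexandrov space of dimension $n\geq 2$ and curvature $\geq\kappa$. For a map $p$ from a metric space $X$ to $Y$ the following are equivalent.
\begin{enumerate}
\item $X$ is an Alexandrov space and $p$ is a discrete submetry.
\item $p$ is the completion of a connected admissible orbifold covering of $Y^\circ$.
\end{enumerate}
In this case $X$ has dimension $n$ and curvature $\geq \kappa$. Up to isometries over $Y$, these maps correspond bijectively to the conjugacy classes of those subgroups of $\pi_1^{\mathrm{orb}}(Y^\circ)$ which define admissible coverings.
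\end{thm}

The subgroups in question are described explicitly in Lemma \ref{lem:meridian}. The coverings may have infinitely many sheets and need not be Galois, and no condition is imposed in codimension three or higher. The target of a submetry from an Alexandrov space is again an Alexandrov space \cite{BGP}, so the theorem accounts for all discrete submetries defined on such spaces of dimension at least two. It also gives back the local form of Lange's theorem (Remark \ref{rem:lange}). We do not pursue a global version for incomplete spaces.

The harder implication is from (ii) to (i), and some special cases of it were known. Perelman's doubling theorem \cite{Per}, which we use, is one of them. Grove and Wilking treated the two-fold covering of a nonnegatively curved Alexandrov $3$-sphere branched along an extremal knot \cite[Sec.~5]{GW}. Khalili Samani and Radeschi considered $k$-fold branched coverings of three-dimensional orbit spaces \cite{KR}, and Harvey and Searle the ramified orientation covering \cite{HS}. We prove the general case by induction on the dimension, using Kapovitch's relative stability theorem \cite{Ka} and the following criterion.

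\begin{prp}\label{prp:criterion}
Let $p:X\to Z$ be a discrete submetry from a proper length space to an Alexandrov space of dimension $n\geq 2$. Suppose that
\begin{enumerate}
\item for every $x\in X$ and every sequence $\lambda_i\to\infty$ a subsequence of $(\lambda_iX,x)$ converges to a Euclidean cone of nonnegative curvature, based at its vertex;
\item $X$ has locally curvature $\geq\kappa$ outside a closed set $A$ of Hausdorff dimension at most $n-2$.
\end{enumerate}
Then $X$ is an Alexandrov space of curvature $\geq\kappa$.
\end{prp}

The outline of its proof is due to Grove and Wilking: establish a hinge comparison at branch points, deduce that almost all geodesics miss the branch locus, and globalize. For the last step we use a theorem of Li \cite{Li}. Grove and Wilking obtain their comparison by lifting the gradient exponential map, using that each point of the knot has a single preimage. In our situation a comparison is at first only available on a neighborhood of each point, with no control of its size. Lemma \ref{lem:spread} shows that this is enough.

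\subsection{Applications}

Edge points have $\theta\leq\pi$, and $\theta\leq\pi/2$ if they lie on the boundary. Hence some coverings are admissible automatically.

\begin{cor}\label{cor:double}
Let $Y$ be an $n$-dimensional Alexandrov space of curvature $\geq\kappa$ and let $F\subset Y$ be an extremal subset of dimension at most $n-2$. Then the completion of every connected two-sheeted covering of $Y\setminus F$ is an Alexandrov space of curvature $\geq\kappa$. If $\dim F\leq n-3$, the same holds for every connected covering of $Y\setminus F$.
\end{cor}

Coverings of Riemannian orbifolds are modeled on quotient maps of group actions. This is not so for discrete submetries in general (Example \ref{exl:five}), but the obstruction lies in codimension two.

\begin{cor}\label{cor:galois}
Let $X$ be an Alexandrov space of dimension $n\geq2$ in which every tangent cone that splits off $\R^{n-2}$ is a Euclidean space or half-space. Then every discrete submetry from $X$ to a metric space has the form $\tilde X/G'\to\tilde X/G$, where $G'<G$ are discrete groups of isometries of an Alexandrov space $\tilde X$.
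\end{cor}

\subsection{Structure of the paper}

Section \ref{sec:basics} states the results that we quote and translates admissibility into group theory. In Section \ref{sec:necessity} we show that (i) implies (ii) in Theorem \ref{thm:main}. Proposition \ref{prp:criterion} is proved in Section \ref{sec:criterion}, and the proof of the theorem is finished in Section \ref{sec:sufficiency}. The corollaries are derived in Section \ref{sec:applications}.

\section{Basics on Alexandrov spaces and their coverings}\label{sec:basics}

We write $|xy|$ for distances, $d_A$ for the distance function of a set or point $A$, and $U_r(x)$ for open balls. Geodesics are minimizing and have unit speed, $\dim$ is the Hausdorff dimension, and $o$ denotes the vertex of a cone.

\subsection{Alexandrov spaces}

Let $Y$ be an $n$-dimensional Alexandrov space with tangent cones $T_yY$ and spaces of directions $\Sigma_yY$. A point is \emph{regular} if $T_yY=\R^n$. Let $\hat Y$ be the double of $Y$ if $\partial Y\neq\emptyset$, and let $\hat Y=Y$ otherwise. We use the following standard facts, see \cite{BGP,Per,Ka}.

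\begin{enumerate}[label=(A\arabic*)]
\item $Y$ is locally contractible, and $\partial Y$ is closed and determined by the local topology. The space $\hat Y$ is an Alexandrov space without boundary with the same curvature bound. Each $d_y$ has nonzero gradient on a punctured neighborhood of $y$.
\item The points whose tangent cone does not split off $\R^k$ form a set of dimension at most $k-1$. The nonregular points of $\hat Y$ form a set of dimension at most $n-2$.
\item The volume density $\Theta(y)=\vol\Sigma_yY/\vol S^{n-1}$ is at most $1$, and at most $1/2$ on $\partial Y$. It is lower semicontinuous, also along noncollapsing sequences of spaces.
\item If $A\subset Y$ is closed and $\dim A\leq n-2$, then $Y\setminus A$ is dense and is a length space in the restricted metric. In particular, $A$ disconnects no connected open set. (This also follows from Lemma \ref{lem:shadow}, applied to the identity map.)
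\end{enumerate}

We also need Li's globalization theorem for almost everywhere convex spaces.

\begin{thm}[Li \cite{Li}]\label{thm:li}
Let $U$ be an $n$-dimensional length space which has locally curvature $\geq\kappa$. Suppose that every point of $U$ is joined to $\Ha^n$-almost every point of $U$ by a geodesic in $U$. Then the completion of $U$ has curvature $\geq\kappa$.
\end{thm}

\subsection{Extremal subsets}

A closed set $F\subset Y$ is \emph{extremal} if, for every $q\notin F$, all local minimum points of $d_q|_F$ are critical points of $d_q$.

\begin{enumerate}[label=(E\arabic*)]
\item A closed set is extremal if and only if it is invariant under the gradient flows of all functions $d_q^2$. It is then invariant under the gradient flow of $d_A^2$ for every closed set $A$ \cite[Sec.~4.1]{Pet}.
\item The boundary and the closures of the topological strata of $Y$ are extremal. So are finite unions and closures of differences of extremal subsets. Extremal subsets have only finitely many different intersections with a given ball \cite{PP,Fu2}. Their Hausdorff and topological dimensions agree \cite{Fu1}.
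\item If $F$ is extremal and $y\in F$, the rescalings of $F$ at $y$ converge to an extremal subset $T_yF\subset T_yY$. It is the cone over an extremal subset $\Sigma_yF\subset\Sigma_yY$, and $\dim \Sigma_yF\leq\dim F-1$ \cite{PP}, \cite[Sec.~3]{Fu1}.
\item If $Y$ is compact and $F$ is extremal, there is $c>0$ with $|\nabla d_F|\geq c$ on $\{0<d_F<c\}$ \cite[3.1]{PP}, \cite[Sec.~4.1]{Pet}.
\end{enumerate}

By (E2) the set $E$ of the introduction is extremal and has dimension at most $n-2$. It contains all topological strata of codimension at least two, so $Y^\circ$ is a manifold with boundary $Y^\circ\cap\partial Y$.

For the induction we have to allow any extremal subset $F\subset Y$ with $\dim F\leq n-2$ in place of $E$. Edge points of $F$ are defined as before. At such a point $T_yF$ is invariant under the translations of $\R^{n-2}$, so $T_yF=\R^{n-2}\times\{o\}$ by (E3). Since this set is extremal, the link of $K$ has diameter at most $\pi/2$. Thus the number
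\[
\hat\theta(y):=\theta(y)\ \text{ for } y\notin\partial Y,\qquad \hat\theta(y):=2\theta(y)\ \text{ for } y\in\partial Y
\]
is at most $\pi$.

If $\hat F$ denotes the preimage of $F$ in $\hat Y$, we call $(Z,S)=(\hat Y,\hat F)$ a \emph{branching pair} of dimension $n$. Its edge points are the points $z$ over edge points $y$ of $F$. They satisfy $\Theta(z)=\hat\theta(y)/2\pi$. For $z\in S$, property (E3) shows that $(\Sigma_zZ,\Sigma_zS)$ is a branching pair of dimension $n-1$.

\begin{thm}[Kapovitch]\label{thm:stability}
Let $(Z,S)$ be a branching pair and $z\in S$. For large $\lambda$ there are positive numbers $R_\lambda\to\infty$, $\eps_\lambda\to0$ and open embeddings $h_\lambda:T_zZ\supset U_{R_\lambda}(o)\to\lambda Z$ with the following properties, distances being measured in $\lambda Z$.
\begin{enumerate}
\item $h_\lambda(v)\in S$ if and only if $v\in T_zS$.
\item $h_\lambda$ changes distances by at most $\eps_\lambda$, we have $|h_\lambda(o)z|\leq\eps_\lambda$, and the image contains $U_{R_\lambda/2}(z)$.
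\item $|h_\lambda(v/t)\,h_{t\lambda}(v)|\leq\eps_\lambda$ for $|v|\leq1$ and $1\leq t\leq2$.
\end{enumerate}
\end{thm}

For $(Y,F)$ in place of $(Z,S)$ this is the pointed form of the relative stability theorem \cite[Thm.~9.2]{Ka}, applied to the convergence $(\lambda Y,F,y)\to(T_yY,T_yF,o)$ as in \cite[Sec.~5]{GW}. It yields embeddings close to the approximations $v\mapsto\operatorname{gexp}_y(v/\lambda)$ given by the gradient exponential map, whence (ii) and (iii). If $y\in\partial Y$, these embeddings preserve the boundary, and we double them.

In particular, edge points have standard neighborhoods. Call an open set $V\subset Z$ \emph{flat} if $(V,V\cap S)\cong(\R^n,\R^{n-2})$. If $V'\subset V$ are both flat, then
\begin{equation}\label{eq:flat}
\Z\cong\pi_1(V'\setminus S)\to\pi_1(V\setminus S)\cong\Z\quad\text{is an isomorphism.}
\end{equation}
Indeed, $V'$ contains a small coordinate ball of $V$ centered on $S$, so the map is onto. A \emph{meridian} at an edge point $z$ is a loop that generates $\pi_1(V\setminus S)$ for a flat neighborhood $V$ of $z$. By \eqref{eq:flat} it is unique up to orientation and free homotopy in $Z\setminus S$.

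\subsection{Orbifold coverings}

A map to $Y^\circ$ is an \emph{orbifold covering} if every point has a neighborhood $V$, homeomorphic to $\R^n$ or to a half-space, such that each component of the preimage of $V$ is a copy of $V$ or of its double, with the natural projection. The orbifold $Y^\circ$ is covered with at most two sheets by the connected manifold $W=\hat Y\setminus\hat E$. Its fundamental group $\Gamma=\pi_1^{\mathrm{orb}}(Y^\circ)$ acts on the universal covering $\tilde W$ and contains $\pi_1(W)$ with index at most two. Connected orbifold coverings of $Y^\circ$ correspond to conjugacy classes of subgroups $H<\Gamma$ by $H\mapsto\tilde W/H$ \cite[Ch.~13]{Th}. The elements of $\pi_1(W)$ freely homotopic to meridians over a given edge point $y$ form a subset of $\Gamma$ which is invariant under conjugation. We call them the meridians of $y$.

\begin{lem}\label{lem:meridian}
The covering $\tilde W/H\to Y^\circ$ is admissible if and only if for every edge point $y$ and every meridian $\mu\in\Gamma$ of $y$ there is an integer $k$ with $1\leq k\leq2\pi/\hat\theta(y)$ and $\mu^k\in H$.
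\end{lem}
\begin{proof}
Let $V$ be a standard neighborhood of $y$ and $D=\pi_1^{\mathrm{orb}}(V\setminus E)$. This group is the infinite cyclic group $\langle\mu\rangle$ generated by a meridian if $y\notin\partial Y$, and it is infinite dihedral with translation subgroup $\langle\mu\rangle$ otherwise. The components $N$ over $V\setminus E$ correspond to the orbits of $D$ on $\Gamma/H$. Let $L<D$ be the stabilizer of a point in such an orbit and let $k=[\langle\mu\rangle:L\cap\langle\mu\rangle]$. If $y\notin\partial Y$, then $\deg N=k$. If $y\in\partial Y$, then either $L$ contains a reflection, $\partial N\neq\emptyset$ and $\deg N=k$, or $L\subset\langle\mu\rangle$, $\partial N=\emptyset$ and $\deg N=2k$. In all cases the condition of Definition \ref{dfn:admissible} reads $k\hat\theta(y)\leq2\pi$.
\end{proof}

By \eqref{eq:flat} the group $D$ and its action do not change when $V$ is replaced by a smaller standard neighborhood. In accordance with the lemma, we call an ordinary covering of $Z\setminus S$, for a branching pair $(Z,S)$, \emph{admissible} if the monodromy of a meridian at any edge point $z$ has only cycles of length at most $1/\Theta(z)$.

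\subsection{Discrete submetries}

Let $p:X\to Y$ be a discrete submetry defined on a proper length space. Rectifiable paths in $Y$ have lifts of the same length with prescribed initial point \cite[Sec.~2]{KL}. For $x\in X$ let $r_x>0$ be the minimum of $1$ and half the distance from $x$ to the rest of its fiber.

\begin{lem}\label{lem:discrete}
We have $|p(x)p(x')|=|xx'|$ for all $x'\in B_{r_x}(x)$. The map $p$ preserves the length of every path, and $X$ is a countable disjoint union of Borel sets on each of which $p$ preserves distances. In particular, $\dim p^{-1}(A)=\dim A$ for all $A\subset Y$.
\end{lem}
\begin{proof}
The number $|p(x)p(x')|$ is the distance from $x'$ to the fiber of $x$, and $x$ is a nearest point of that fiber. By compactness, every subdivision of a path therefore has a refinement in which $p$ preserves the distances between consecutive points. Finally, $r_x$ is upper semicontinuous because $p$ is open, and $p$ preserves distances on every subset of $\{x: r_x\geq1/k\}$ of diameter at most $1/k$.
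\end{proof}

\section{From submetries to coverings}\label{sec:necessity}

In this section $p:X\to Y$ is a discrete submetry between Alexandrov spaces. By Lemma \ref{lem:discrete} both have the same dimension $n$. We recall two facts from \cite{Ly} and \cite[Secs.~3--5]{KL}.

First, $p$ has at each point a differential $D_xp:T_xX\to T_{p(x)}Y$, which is a homogeneous submetry. In our case it preserves norms. Lines through the vertex lift to lines, so $T_xX$ splits off $\R^k$ whenever $T_{p(x)}Y$ does. If $p(x)$ is regular, $D_xp$ is thus the cone over a surjective $1$-Lipschitz self-map of $S^{n-1}$, hence an isometry.

Second, let $f=d_q^2$ for some $q\in Y$. Then $f\circ p=d^2_{p^{-1}(q)}$ and $|\nabla(f\circ p)|=|\nabla f|\circ p$. Gradient curves $c$ of $f$ are characterized among locally Lipschitz curves by $|c'|=|\nabla f|$ and $(f\circ c)'=|\nabla f|^2$ almost everywhere. Since $p$ preserves lengths, a curve in $X$ is a gradient curve of $f\circ p$ if and only if its projection is a gradient curve of $f$.

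We define the \emph{local degree} of $p$ at $x$ as $m(x)=\Theta(x)/\Theta(p(x))$.

\begin{lem}\label{lem:degree}
Let $y=p(x)$. Then $m(x)$ is a positive integer, and for every $y'\in U_{r_x/2}(y)$ we have
\begin{equation}\label{eq:sum}
m(x)=\sum_{x'\in p^{-1}(y')\cap U_{r_x/2}(x)}m(x').
\end{equation}
Moreover, $r_x$ has a positive lower bound on each fiber of $p$.
\end{lem}
\begin{proof}
Let $\nu(y')<\infty$ be the number of terms in \eqref{eq:sum}. Let $y',y''\in U_{r_x/2}(y)$ with $y'$ regular. A geodesic from $y''$ to $y'$ lies in $U_{r_x}(y)$. Lift it starting from each preimage of $y''$ in $U_{r_x/2}(x)$. By Lemma \ref{lem:discrete} the lifts stay in $U_{r_x}(x)$ and end in $U_{r_x/2}(x)$. They are geodesics. Two of them with the same endpoint $x'$ have the same direction there, as $D_{x'}p$ is injective, and so they coincide. Hence $\nu(y'')\leq\nu(y')$.

It follows that $\nu$ takes a constant value $\nu_0$ at regular points. By (A2) and Lemma \ref{lem:discrete} we get $\Ha^n(U_r(x))=\nu_0\,\Ha^n(U_r(y))$ for small $r$, that is, $m(x)=\nu_0$. Counting the preimages of a regular point very close to $y'$ now gives \eqref{eq:sum}.

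Choose $\rho\in(0,1)$ such that $d_y$ has no critical point in $U_\rho(y)\setminus\{y\}$, and suppose $r_x<\rho$. Let $x_1\neq x$ be a nearest point of the fiber and $w$ a midpoint of $x$ and $x_1$. We have $d_y\circ p\leq\min\{d_x,d_{x_1}\}$, and both sides equal $r_x$ at $w$. By the first variation formula $w$ is critical for $d_y\circ p$. So $p(w)$ is critical for $d_y$, a contradiction.
\end{proof}

By \eqref{eq:sum} the function $m$ is upper semicontinuous, and $p$ is a local homeomorphism near every point with $m=1$. The next lemma locates the branching.

\begin{lem}\label{lem:branch}
If $y=p(x)\in Y^\circ$ and $m(x)>1$, then $m(x)=2$, $y\in\partial Y$ and $x\notin\partial X$.
\end{lem}
\begin{proof}
We claim that $m$ is nondecreasing along every gradient curve $x_t$ of a function $d_q^2\circ p$. Let $t>0$ be small and let $x'\in U_{r_{x_0}/2}(x_0)$ lie over $p(x_t)$. Lift the projection of $(x_s)_{0\leq s\leq t}$ backwards, starting from $x'$. By Lemma \ref{lem:discrete} the lift stays in $U_{r_{x_0}/2}(x_0)$, so it arrives at $x_0$. Read forwards, it is a gradient curve starting at $x_0$. By uniqueness $x'=x_t$, and \eqref{eq:sum} gives $m(x_t)=m(x_0)$. Together with upper semicontinuity this proves the claim.

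Hence the images of $\{m\geq2\}$, $\{m\geq3\}$ and $\{m\geq2\}\cap\partial X$ are invariant under the gradient flows of all $d_q^2$. By (E1) and (E2) the closures of the sets
\[
p(\{m\geq2\})\setminus\partial Y,\qquad p(\{m\geq3\}),\qquad p(\{m\geq2\}\cap\partial X)
\]
are extremal. By (A3) the density of $\hat Y$ over these sets is at most $1/2$, $2/3$ and $1/2$, respectively, and these bounds pass to the closures. By (A2) the closures have dimension at most $n-2$. So they are contained in $E$.
\end{proof}

\begin{prp}\label{prp:necessity}
The restriction of $p$ to $X^\circ=p^{-1}(Y^\circ)$ is a connected admissible orbifold covering of $Y^\circ$, and $p$ is its completion.
\end{prp}
\begin{proof}
By (A4) and Lemma \ref{lem:discrete}, $X^\circ$ is a dense length subspace of $X$ in which paths have the same lengths as their projections. It remains to check the covering property and admissibility.

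Let $y\in Y$ and choose $\rho>0$ with $2\rho\leq r_x$ for all $x\in p^{-1}(y)$. For a connected open neighborhood $V\subset U_\rho(y)$ of $y$, the preimage of $V$ is the disjoint union of the sets $V_x=p^{-1}(V)\cap U_\rho(x)$. Each map $V_x\to V$ is open and proper. So every component of $V_x$ maps onto $V$ and contains $x$, which means that $V_x$ is connected.

Suppose that $y\in Y^\circ$ and that $V\subset Y^\circ$ is homeomorphic to $\R^n$ or to a half-space. If $m(x)=1$, then $V_x\to V$ is a homeomorphism by \eqref{eq:sum}. Otherwise $m(x)=2$ and $y\in\partial Y$. By Lemma \ref{lem:branch} and \eqref{eq:sum}, $V_x\to V$ is a two-sheeted covering over the contractible set $V\setminus\partial Y$, hence trivial there. A point of $V_x$ over $\partial Y$ has $m=1$ exactly if it lies in $\partial X$. Thus the points over $\partial Y$ with $m=1$ and those with $m=2$ form closed subsets of $V_x$. Their images are closed, are disjoint by \eqref{eq:sum}, and cover the connected set $V\cap\partial Y$. Therefore each point of $V\cap\partial Y$ has a single preimage in $V_x$. Each of the two sheets together with these preimages is mapped properly and bijectively onto $V$. So $V_x$ is the double of $V$.

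Now let $y$ be an edge point and $V$ a standard neighborhood. By (A4) the components over $V\setminus E$ are the sets $N=V_x\cap X^\circ$, and
\begin{equation}\label{eq:angle}
\deg(N)\,\theta(y)=2\pi\, m(x)\Theta(y)=2\pi\,\Theta(x)\leq2\pi.
\end{equation}
If $N$ has boundary, this remains true when $V$ is shrunk. Then $x\in\partial X$ and $\Theta(x)\leq1/2$.
\end{proof}

\section{A criterion for lower curvature bounds}\label{sec:criterion}

In this section we prove Proposition \ref{prp:criterion} and work under its assumptions. After rescaling, $Z$ has curvature $\geq-1$.

Given finitely many geodesics issuing from a point $w\in X$, we can choose $\tau_i\to0$ such that $(\tau_i^{-1}X,w)$ converges to a nonnegatively curved cone and the geodesics converge to rays. By their angles we mean the angles between these rays. If two of the geodesics together form a geodesic through $w$, their angles with any third one add up to $\pi$. Moreover, if a geodesic $\alpha$ from $w$ to $a$ makes the angle $\psi$ with a geodesic $\eta$, then
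\begin{equation}\label{eq:variation}
\limsup_{i\to\infty}\frac{|a\,\eta(\tau_i)|-|aw|}{\tau_i}\leq-\cos\psi .
\end{equation}
To see this, bound the numerator by $|\alpha(L\tau_i)\eta(\tau_i)|-L\tau_i$, and let first $i$ and then $L$ tend to infinity.

\begin{lem}\label{lem:concave}
Let $x\in X$ and let $\gamma$ be a geodesic in $B_{r_x}(x)$. Then $u(t)=\cosh|x\gamma(t)|$ satisfies $u''\leq u$ in the sense of distributions.
\end{lem}
\begin{proof}
By Lemma \ref{lem:discrete} we have $u(t)=\cosh|p(x)\,p(\gamma(t))|$. Fix an interior parameter $t$. The same lemma, applied at $\gamma(t)$, shows that $p\circ\gamma$ is a geodesic on $[t-\eps,t]$ and on $[t,t+\eps]$ for some $\eps>0$. By comparison in $Z$ the inequality holds on both intervals. It remains to see that $u'_+(t)\leq u'_-(t)$. If $\gamma(t)=x$, both derivatives vanish. Otherwise a geodesic from $\gamma(t)$ to $x$ makes angles $\psi$ and $\pi-\psi$ with the forward and backward parts of $\gamma$, and \eqref{eq:variation} gives $u'_+(t)\leq-\sinh|x\gamma(t)|\cos\psi\leq u'_-(t)$.
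\end{proof}

\begin{lem}\label{lem:midpoint}
Let $x$ be the midpoint of a geodesic from $a$ to $b$ of length $2\delta\leq r_x$. Then every $v\in B_{r_x/2}(x)$ satisfies
\[
\cosh|va|+\cosh|vb|\leq2\cosh\delta\,\cosh|vx|.
\]
\end{lem}
\begin{proof}
Let $\alpha,\beta$ be geodesics from $x$ of length at most $r_x/2$, and let $\varphi(s,t)$ be the hyperbolic comparison angle at $x$ of the triple $\alpha(s),x,\beta(t)$. We show that $\varphi$ is nonincreasing in $s$, and so by symmetry in $t$.

Fix $t$, and consider an interior parameter $s$ at which $D(s)=|\alpha(s)\beta(t)|$ is positive and differentiable. A geodesic $\eta$ from $\alpha(s)$ to $\beta(t)$ lies in $B_{r_x}(x)$. Let $\psi$ be its angle with the backward part of $\alpha$, and let $\tilde\psi$ be the comparison angle at $\alpha(s)$. By Lemma \ref{lem:concave} the function $u=\cosh d_x\circ\eta$ lies above the solution of $\tilde u''=\tilde u$ with the same boundary values. With \eqref{eq:variation} this gives
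\[
-\sinh s\,\cos\tilde\psi=\tilde u'(0)\leq u'_+(0)\leq-\sinh s\,\cos\psi .
\]
Applying \eqref{eq:variation} to the forward part of $\alpha$ we get $D'(s)\leq\cos\psi\leq\cos\tilde\psi$. By the law of cosines the locally Lipschitz function $\cos\varphi$ therefore satisfies
\[
\partial_s\cos\varphi=\frac{\sinh D\,(\cos\tilde\psi-D')}{\sinh s\,\sinh t}\geq0
\]
for almost all $s$, as claimed.

Consequently $\varphi(s,t)$ is at most $\lim\varphi(\tau_i,\tau_i)$, which is the angle between $\alpha$ and $\beta$. For $v\neq x$ the comparison angles at $x$ of $v,x,a$ and $v,x,b$ thus add up to at most $\pi$. So the sum of their cosines is nonnegative, and this is the assertion.
\end{proof}

We have no locally uniform lower bound for $r_x$. Nevertheless, the two lemmas control how fast other geodesics can diverge from a given one.

\begin{lem}\label{lem:spread}
Let $\gamma:[0,L]\to X$ be a geodesic and $0<t_0\leq L$. There is a constant $C$ such that every geodesic $\sigma:[0,L]\to X$ with $\sigma(0)=\gamma(0)$ satisfies
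\[
|\gamma(L)\sigma(L)|\leq C\,|\gamma(t_0)\sigma(t_0)|.
\]
\end{lem}
\begin{proof}
Put $x_0=\gamma(0)$ and $\Delta(t)=|\gamma(t)\sigma(t)|$. The letter $C$ stands for constants that do not depend on $\sigma$. Fix $t\in(0,L]$ and set $x=\gamma(t)$ and $r=\min\{t/2,r_x/10\}$. We claim that for each fixed $\eps\in(0,r)$
\begin{equation}\label{eq:steps}
\Delta(t)\leq C\Delta(t-\eps),\qquad\text{and}\qquad\Delta(t+\eps)\leq C\Delta(t)\quad\text{if }t+\eps\leq L .
\end{equation}
This implies the lemma, since by compactness $[t_0,L]$ has a finite subdivision, independent of $\sigma$, into intervals of the form $[t-\eps,t]$ or $[t,t+\eps]$ with $\eps<r=r(t)$.

As $\Delta\leq2L$, in proving either inequality we may assume that the value of $\Delta$ on its right hand side is as small as we like. In particular we may assume $\Delta(t)\leq3r$. Then $|s|\leq|x\,\sigma(t+s)|\leq5r\leq r_x/2$ for $-2r\leq s\leq\min\{r,L-t\}$. On this interval the function
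\[
g(s)=\cosh|x\,\sigma(t+s)|-\cosh s
\]
is nonnegative, and $g''\leq g$ by Lemma \ref{lem:concave}. By the maximum principle $g(s)/\sinh(s+2r)$ is nonincreasing. Since $g(0)=\cosh\Delta(t)-1$, we obtain
\begin{equation}\label{eq:harnack}
\Delta(t)^2\leq Cg(-\eps),\qquad\text{and}\qquad g(\eps)\leq C\Delta(t)^2\quad\text{if }t+\eps\leq L.
\end{equation}

Let $a=\gamma(t-\eps)$, $a'=\sigma(t-\eps)$ and $e=|xa'|-\eps\geq0$. Fix $0<\delta<\min\{\eps,r_a/2\}$ and put $a_\pm=\gamma(t-\eps\pm\delta)$. The triangle inequality gives
\[
e=|x_0a'|+|a'x|-|x_0x|\leq|a'a_-|+|a'a_+|-2\delta .
\]
We may assume $|aa'|\leq r_a/2$. Lemma \ref{lem:midpoint} at $a$ and the convexity of $\cosh$ yield $\cosh(\delta+e/2)\leq\cosh\delta\,\cosh|aa'|$. Hence $g(-\eps)\leq Ce\leq C\Delta(t-\eps)^2$, and the first inequality in \eqref{eq:steps} follows from \eqref{eq:harnack}.

For the second let $b=\gamma(t+\eps)$ and $b'=\sigma(t+\eps)$. Then $|ab'|\geq|x_0b'|-|x_0a|=2\eps$. Lemma \ref{lem:midpoint} at $x$ gives
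\[
\cosh|bb'|\leq2\cosh\eps\,\cosh|xb'|-\cosh2\eps=1+2g(\eps)\cosh\eps,
\]
and we conclude by \eqref{eq:harnack} again.
\end{proof}

\begin{lem}\label{lem:shadow}
For $x_0\in X\setminus A$ let $Q$ be the set of endpoints of geodesics that start at $x_0$ and meet $A$. Then $\dim Q\leq n-1$.
\end{lem}
\begin{proof}
For each $q\in Q$ choose such a geodesic $\gamma_q$, of length $L_q$, and a point $a_q=\gamma_q(t_q)\in A$. Let $Q_k$ be the set of $q$ for which Lemma \ref{lem:spread} holds for $\gamma_q$ and $t_q$ with $C=k$. Let $q,q'\in Q_k$, labeled so that $L_q\leq L_{q'}$. Since $|t_q-t_{q'}|\leq|a_qa_{q'}|$, we have
\[
|qq'|\leq L_{q'}-L_q+k\,|a_q\,\gamma_{q'}(t_q)|\leq|L_{q'}-L_q|+2k\,|a_qa_{q'}|.
\]
Thus $Q_k$ is a Lipschitz image of a subset of $A\times\R$, and $Q=\bigcup_{k\in\mathbb N}Q_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:criterion}]
By Lemma \ref{lem:discrete} and the openness of $p$, every nonempty open subset of $X$ has dimension $n$. So $U=X\setminus A$ is dense. By Lemma \ref{lem:shadow} every point of $U$ is joined by geodesics in $U$ to a dense set of points of full $\Ha^n$-measure. Since $U$ is open, it is a length space in the restricted metric. Its completion is $X$, and Theorem \ref{thm:li} applies.
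\end{proof}

\section{From coverings to submetries}\label{sec:sufficiency}

We first treat ordinary coverings.

\begin{prp}\label{prp:sufficiency}
Let $(Z,S)$ be a branching pair of dimension $n\geq2$ and curvature $\geq\kappa$. Let $p:X\to Z$ be the completion of a connected admissible covering $X^\circ\to Z\setminus S$. Then $X$ is an $n$-dimensional Alexandrov space of curvature $\geq\kappa$ and $p$ is a discrete submetry.
\end{prp}

We use induction on $n$. So if $n\geq3$, we assume the proposition in dimension $n-1$.

By (A4) the covering is a local isometry. A Cauchy sequence in $X^\circ$ whose projection converges in $Z\setminus S$ eventually stays in one sheet, so $X^\circ=p^{-1}(Z\setminus S)$. Also by (A4), a point of $Z\setminus S$ is joined to any point of $Z$ by almost minimizing paths that avoid $S$, except perhaps at the endpoint. Lifting them and using the density of $X^\circ$ we find
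\begin{equation}\label{eq:weak}
p(U_r(x))=U_r(p(x))\qquad\text{for all }x\in X,\ r>0 .
\end{equation}

Fix $z\in S$. Write $T=T_zZ$, $T^\circ=T\setminus T_zS$, $\Sigma=\Sigma_zZ$ and $\Sigma^\circ=\Sigma\setminus\Sigma_zS$. We identify $\Sigma$ with the unit sphere of $T$, so that $T^\circ\cong\Sigma^\circ\times(0,\infty)$. Let $h_\lambda$ be the embeddings of Theorem \ref{thm:stability}, and let $P_\lambda\to\Sigma^\circ$ be the pull-back of our covering by $h_\lambda|_{\Sigma^\circ}$. Put $M=1/\Theta(z)$.

\begin{lem}\label{lem:link}
For large $\lambda$ every component of $P_\lambda$ has at most $M$ sheets. The Euclidean cone over its completion is an $n$-dimensional Alexandrov space of nonnegative curvature, and it maps to $T$ by a submetry whose fibers have at most $M$ points.
\end{lem}
\begin{proof}
If $n=2$, then $z$ is an edge point and $h_\lambda|_\Sigma$ is a meridian. By admissibility the components of $P_\lambda$ are circles of length at most $2\pi$, and the claim follows. Let $n\geq3$.

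We first find $\lambda_0$ such that, for every loop $c$ in $\Sigma^\circ$, the free homotopy class of $h_\lambda\circ c$ in $Z\setminus S$ is independent of $\lambda\geq\lambda_0$. The estimate (E4) passes to doubles. So the gradient flow of the distance from $\Sigma_zS$ pushes all loops in $\Sigma^\circ$ into one compact set $\Sigma_0\subset\Sigma^\circ$ (take $\Sigma_0=\Sigma$ if $\Sigma_zS$ is empty). For a loop $c$ in $\Sigma_0$ and $1\leq t\leq2$, the loops $h_\lambda^{-1}\circ h_{t\lambda}\circ c$ and $c/t$ are $2\eps_\lambda$-close by Theorem \ref{thm:stability}. The latter lies in the compact subset $\Sigma_0\times[1/2,1]$ of the locally contractible space $T^\circ\cap U_2(o)$. Hence the two loops are homotopic in this space as soon as $\lambda$ is at least some $\lambda_0$ that does not depend on $c$ or $t$. Then $h_{t\lambda}\circ c$ is homotopic to $h_\lambda\circ c$, as required.

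Next we show that $P_\lambda$ is admissible for $(\Sigma,\Sigma_zS)$ if $\lambda\geq\lambda_0$. Let $\xi$ be an edge point, $c$ a meridian in a flat neighborhood $V_0$ of $\xi$, and $k$ the length of a cycle of its monodromy. By the previous paragraph $k$ occurs as a cycle length of $h_\lambda\circ c$ for all $\lambda\geq\lambda_0$. The set $V_\lambda=h_\lambda(V_0\times(1/2,2))$ is flat. So every neighborhood of $h_\lambda(\xi)$ in $S$ has topological dimension, and hence Hausdorff dimension, at least $n-2$. By (A2) it contains edge points. Choose edge points $z_\lambda\in V_\lambda$ which converge to $\xi$ under the convergence $\lambda Z\to T$. The loop $h_\lambda\circ c$ is a meridian at $z_\lambda$, so $k\,\Theta(z_\lambda)\leq1$. The densities of $T$ and of $\Sigma$ at $\xi$ agree, and (A3) gives $k\,\Theta(\xi)\leq1$.

By induction the completion of a component of $P_\lambda$ is an $(n-1)$-dimensional Alexandrov space of curvature $\geq1$, and it maps to $\Sigma$ by a submetry. Its volume is at most that of $S^{n-1}$, so there are at most $M$ sheets. A submetry is open, so this bound extends from the fibers over the dense set $\Sigma^\circ$ to all fibers. Taking cones finishes the proof.
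\end{proof}

\begin{lem}\label{lem:proper}
Every $x\in p^{-1}(z)$ has a neighborhood $U_\rho(x)$ that meets each fiber of $p$ in at most $M$ points. The space $X$ is proper and $p$ is a discrete submetry.
\end{lem}
\begin{proof}
Fix a large $\lambda$ and let $V$ be the image of $h_\lambda$. Since $V\setminus S\cong\Sigma^\circ\times(0,R_\lambda)$, each component of $p^{-1}(V\setminus S)$ has at most $M$ sheets. Choose $\rho$ with $U_{3\rho}(z)\subset V$. Any two points of $X^\circ\cap U_\rho(x)$ are joined by a path in $X^\circ$ of length less than $2\rho$, so they lie in the same component. This gives the bound for the fibers over $Z\setminus S$, and by openness of $p$ for all fibers.

If $P$ is a finite $\delta$-net in $B_\rho(z)$ and $\delta<\rho/4$, then by \eqref{eq:weak} the $2\delta$-balls around the at most $M|P|$ points of $p^{-1}(P)\cap U_\rho(x)$ cover $B_{\rho/2}(x)$. So this ball is compact. As $z\in S$ was arbitrary, $X$ is a complete, locally compact length space, hence proper, and all fibers are discrete. By properness \eqref{eq:weak} extends to closed balls.
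\end{proof}

The cones of Lemma \ref{lem:link} describe the blow-ups of $X$ away from the branch locus. We have to exclude that a blow-up acquires additional identifications along the branch locus.

\begin{lem}\label{lem:blowup}
Condition \textup{(i)} of Proposition \ref{prp:criterion} holds at every $x\in p^{-1}(z)$.
\end{lem}
\begin{proof}
Let $\lambda_i\to\infty$ and write $h_i,R_i,\eps_i$ for $h_{\lambda_i},R_{\lambda_i},\eps_{\lambda_i}$. Decreasing $R_i$ we may assume $R_i/\lambda_i\to0$. We use $h_i$ to define the convergence $\lambda_iZ\to T$. The net argument in Lemma \ref{lem:proper} shows that the spaces $(\lambda_iX,x)$ are precompact. Submetries subconverge to submetries, and fibers converge to fibers \cite[Sec.~2]{KL}. So along a subsequence $p:\lambda_iX\to\lambda_iZ$ converges to a submetry $p_\infty:X_\infty\to T$ from a proper length space, with fibers of at most $M$ points.

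Let $N_i$ be the component of $p^{-1}(h_i(U_{R_i}(o))\setminus S)$ which contains the points of $X^\circ$ near $x$. It contains all points of $X^\circ$ whose distance from $x$ in $\lambda_iX$ is less than $R_i/10$. Since $N_i$ is connected and $R_i/\lambda_i\to0$, Lemma \ref{lem:discrete} shows that $N_i$ shrinks to $x$ in the unscaled metric. By the product structure of $T^\circ$, the map $h_i$ lifts to a homeomorphism
\[
\tilde h_i:C_i^\circ\cap U_{R_i}(o)\to N_i,\qquad p\circ\tilde h_i=h_i\circ q_i,
\]
where $q_i:C_i\to T$ is one of the cones of Lemma \ref{lem:link} and $C_i^\circ=q_i^{-1}(T^\circ)$. Passing to a further subsequence, $q_i$ converges to a submetry $q:C\to T$ with fibers of at most $M$ points, where $C$ is a Euclidean cone of nonnegative curvature.

From now on we measure distances in $\lambda_iX$ and $\lambda_iZ$, restrict to balls of an arbitrary fixed radius around the base points, and take $i$ large. A path in $C_i$ or in $N_i$ whose projection has diameter less than $\delta$ is covered by the open $\delta$-balls around at most $M$ points of one fiber. Being connected, it has diameter at most $2M\delta$. Both $C_i^\circ$ and $X^\circ$ are length spaces, the former by (A4). Let $a,b\in C_i^\circ$. We map an almost minimizing path between $a$ and $b$ by $\tilde h_i$, and one between $\tilde h_i(a)$ and $\tilde h_i(b)$ by $\tilde h_i^{-1}$. Since $h_i$ changes diameters by at most $\eps_i$, we obtain
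\[
|\tilde h_i(a)\tilde h_i(b)|\leq2M(|ab|+2\eps_i),\qquad|ab|\leq2M(|\tilde h_i(a)\tilde h_i(b)|+2\eps_i).
\]
Moreover, $q_i$ and $p|_{N_i}$ preserve the distance to the base point, so $\tilde h_i$ changes it by at most $2\eps_i$. As $C_i^\circ$ and $X^\circ$ are dense, a subsequence of the $\tilde h_i$ converges to a pointed bi-Lipschitz homeomorphism $\tilde h:C\to X_\infty$ with $p_\infty\circ\tilde h=q$.

Both $q$ and $p_\infty$ are discrete submetries, so they preserve lengths by Lemma \ref{lem:discrete}. Hence $\tilde h$ preserves lengths. As a homeomorphism between length spaces it is therefore an isometry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:sufficiency}]
By Lemma \ref{lem:proper}, $p$ is a discrete submetry from a proper length space. The closed set $A=p^{-1}(S)$ has dimension at most $n-2$ by Lemma \ref{lem:discrete}, and outside of it $X$ is locally isometric to $Z$. Together with Lemma \ref{lem:blowup} this verifies the assumptions of Proposition \ref{prp:criterion}.
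\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prp:necessity} shows that (i) implies (ii). Conversely, let $\tilde W/H\to Y^\circ$ be admissible and put $H^+=H\cap\pi_1(W)$. By Lemma \ref{lem:meridian} the ordinary covering $\tilde W/H^+\to W$ is admissible for $(\hat Y,\hat E)$. By Proposition \ref{prp:sufficiency} its completion $X^+$ is an $n$-dimensional Alexandrov space of curvature $\geq\kappa$, and $X^+\to\hat Y\to Y$ is a discrete submetry. The group $H/H^+$, of order at most two, acts on $X^+$ by isometries over $Y$. The quotient again has dimension $n$ and curvature $\geq\kappa$. It maps to $Y$ by a discrete submetry which restricts to the given covering over $Y^\circ$. By Proposition \ref{prp:necessity} this submetry is the completion of that covering.

Restriction and completion are thus inverse to each other, and the last assertion follows from the classification of orbifold coverings.
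\end{proof}

\section{Two-fold coverings and group actions}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:double}]
We have $F\subset E$. By (A4), applied locally, restricting a connected covering of $Y\setminus F$ to $Y^\circ$ affects neither its connectedness nor its completion. A two-sheeted covering is admissible by Lemma \ref{lem:meridian}, because $\hat\theta\leq\pi$. If $\dim F\leq n-3$, then $F$ contains no edge point $y$ of $E$, since $T_yF$ would contain $\R^{n-2}$, contrary to (E3). So all meridians have trivial monodromy. In both cases Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
Let $p:X\to Y$ be the submetry and $H<\Gamma$ the corresponding subgroup. If $y=p(x)$ is an edge point, then $T_xX$ splits off $\R^{n-2}$, so it is a Euclidean space or half-space. In the first case the component $N$ in \eqref{eq:angle} has no boundary and $\deg(N)\theta(y)=2\pi$. In the second case $\partial X$ has dimension $n-1$ near $x$, so $N$ has boundary, and $\deg(N)\theta(y)=\pi$. By the proof of Lemma \ref{lem:meridian}, $k=2\pi/\hat\theta(y)$ is an integer and $\mu^k\in H$ for every meridian $\mu$ of $y$.

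The set of these meridians is invariant under conjugation. Hence the normal subgroup $H_0=\bigcap_{g\in\Gamma}gHg^{-1}$ defines an admissible covering as well. Its completion $\tilde X$ is an Alexandrov space on which $G=\Gamma/H_0$ acts by isometries over $Y$. The action is free on a generic fiber, which is discrete, so $G$ is discrete. Put $G'=H/H_0$. The maps $\tilde X/G'\to Y$ and $\tilde X/G\to Y$ are discrete submetries between Alexandrov spaces which correspond to $H$ and $\Gamma$. By Theorem \ref{thm:main} they are $p$ and the identity.
\end{proof}

\begin{rem}\label{rem:lange}
Let $p$ be a discrete submetry from a Riemannian manifold. It restricts to a submetry from a small convex closed ball $X=B_r(x)$ onto $B_r(p(x))$, and Corollary \ref{cor:galois} applies to this restriction. The ball has no nonempty extremal subset of codimension at least two. By Theorem \ref{thm:main} the map $\tilde X\to X$ is therefore an orbifold covering, so $\tilde X$ is $X$ or its double. It follows that near $x$ the map $p$ is the quotient by a finite group of isometries, namely the stabilizer in $G$ of a point over $x$. This is the local statement on which \cite[Thm.~1.2]{La} is built.
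\end{rem}

The assumption of Corollary \ref{cor:galois} cannot be dropped, even if the target is a flat orbifold.

\begin{exl}\label{exl:five}
Let $Y$ be the double of a Euclidean equilateral triangle. Then $E$ consists of three points with $\theta=2\pi/3$. The group $\Gamma$ is freely generated by meridians of two of them, whose product is a meridian of the third. A covering is admissible exactly if the three monodromies have only cycles of length at most $3$. The permutations $(123)(45)$ and $(124)$ generate a transitive group and have the product $(13)(254)$. So they define a discrete submetry of degree five from an Alexandrov surface onto $Y$. Suppose that it had the form $\tilde X/G'\to\tilde X/G$ as in Corollary \ref{cor:galois}. The local degree of $\tilde X\to Y$ would be constant on the fiber over the first vertex, and divisible by both $2$ and $3$. This would give a cone angle of at least $4\pi$ in $\tilde X$, which is impossible.
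\end{exl}

\end{document}
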